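\documentclass[12pt,headings=small]{scrartcl}
\usepackage[a4paper,left=2.7cm,right=2.7cm]{geometry}
\setkomafont{sectioning}{\rmfamily\bfseries}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\PGl}{\mathrm{PGl}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wN}{\widetilde{N}}
\newcommand{\ty}[1]{\textup{\textsf{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\title{\large A short determination of the exceptional spinor $L$-factors\\ for anisotropic Bessel models of $\GSp(4)$}
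\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of R\"osner and Weissauer on the exceptional poles of Piatetski-Shapiro's spinor $L$-factor for anisotropic Bessel models of $\GSp(4,k)$. Two Fourier transforms replace the structure theory of Bessel modules and the homological algebra.
\end{abstract}

\section{Introduction}

Let $K/k$ be a quadratic extension of non-archimedean local fields with $\mathrm{char}(k)\neq2$. Let $\Pi$ be an infinite-dimensional irreducible admissible representation of $G=\GSp(4,k)$ with a Bessel model $(\Lambda,\psi)$ belonging to $K/k$, and let $\mu$ be a smooth character of $k^\times$. To these data Piatetski-Shapiro \cite{PS} attaches a spinor $L$-factor
\[
L^{\PS}(s,\Pi,\Lambda,\mu)=L^{\PS}_{\reg}(s,\Pi,\Lambda,\mu)\,L^{\PS}_{\ex}(s,\Pi,\Lambda,\mu)\ .
\]
He observed that a pole of the exceptional factor $L^{\PS}_{\ex}$ produces a functional on $\Pi$ that is equivariant for the subgroup $H=\{h\in\Gl(2,K)\mid\det h\in k^\times\}$, and he expected the converse. R\"osner and Weissauer proved the converse, classified the non-cuspidal $\Pi$ with such functionals, and so computed their exceptional factors \cite[thms.~3.3, 4.7, cor.~3.4]{RW}. Cuspidal representations were studied by Dani\c{s}man \cite{D15} and split models by Weissauer \cite{W}.

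We reprove the three results of \cite{RW} just named. Let $X(\Pi)$ be the set of smooth characters $\rho$ of $k^\times$ with $\Hom_H(\Pi,\rho\circ\det)\neq0$. In theorem~\ref{thm:main} we show that every $\rho\in X(\Pi)$ gives a Bessel model with $\Lambda=\rho\circ N_{K/k}$, and that for all $\Pi$, cuspidal or not,
\begin{equation}\label{eq:main}
L^{\PS}_{\ex}(s,\Pi,\Lambda,\mu)=\prod_{\rho\in X(\Pi),\ \rho\circ N_{K/k}=\Lambda}L(s,\nu^{1/2}\mu\rho)\ .
\end{equation}
Theorem~\ref{thm:class} determines $X(\Pi)$ for non-cuspidal $\Pi$. Table~\ref{tab:main} shows the outcome in the notation of \cite{RS07}. There $\chi_{K/k}$ is the quadratic character of $K/k$, and \emph{toric} means that $\pi$ has a non-zero $K^\times$-invariant functional.

\begin{table}[ht]
\centering
\caption{The non-cuspidal $\Pi$ with $X(\Pi)\neq\emptyset$. In the last column $\Lambda=\rho\circ N_{K/k}$.\label{tab:main}}
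\begin{footnotesize}
\begin{tabular}{lllll}
\toprule
Type & $\Pi$ & Condition & $\rho\in X(\Pi)$ & $L^{\PS}_{\ex}(s,\Pi,\Lambda,\mu)$\\
\midrule
\ty{IIb} & $\chi\one\rtimes\sigma$ & & $\chi\sigma$ & $L(s,\nu^{1/2}\mu\chi\sigma)$\\
\ty{Vb} & $L(\nu^{1/2}\xi\St,\nu^{-1/2}\sigma)$ & $\xi\neq\chi_{K/k}$ & $\sigma$ & $L(s,\nu^{1/2}\mu\sigma)$\\
\ty{Vc} & $L(\nu^{1/2}\xi\St,\nu^{-1/2}\xi\sigma)$ & $\xi\neq\chi_{K/k}$ & $\xi\sigma$ & $L(s,\nu^{1/2}\mu\xi\sigma)$\\
\ty{Vd} & $L(\nu\xi,\xi\rtimes\nu^{-1/2}\sigma)$ & $\xi=\chi_{K/k}$ & $\sigma,\ \xi\sigma$ & $L(s,\nu^{1/2}\mu\sigma)L(s,\nu^{1/2}\mu\xi\sigma)$\\
\ty{VIb} & $\tau(T,\nu^{-1/2}\sigma)$ & & $\sigma$ & $L(s,\nu^{1/2}\mu\sigma)$\\
\ty{XIb} & $L(\nu^{1/2}\pi,\nu^{-1/2}\sigma)$ & $\pi$ toric & $\sigma$ & $L(s,\nu^{1/2}\mu\sigma)$\\
\bottomrule
\end{tabular}
\end{footnotesize}
\end{table}

The proof in \cite{RW} finds a spherical test vector. It relies on the perfectness of Bessel modules \cite{D14}, on Ext groups between the trivial and the Steinberg representation of $H$, and on the Kirillov model for $\Gl(2,K)$. It also uses the classification of Bessel models \cite{RS16}, tables of Jacquet modules, the theorem of Waldspurger and Tunnell, and the absence of $H$-functionals on generic representations. We need none of these. Beyond the general theory of induced representations, our inputs are the rationality of the zeta integrals, the uniqueness of Bessel functionals, self-duality for $\mathrm{SO}(5)$, and the composition series of Sally and Tadi\'c.

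The argument runs as follows. If $\Pi$ has an $H$-invariant functional, a Fourier transform on $k$ shows that every functional invariant under the Borel subgroup of $H$ is $H$-invariant. A Fourier transform on $K^2$ turns the leading coefficient of the zeta integral at $s=-1/2$ into a function on the projective line over $K$. By the first step this function is constant. So the leading coefficient is supported at $0\in K^2$, which says that the pole is exceptional.

This plan is modelled on Matringe's treatment of Asai $L$-factors \cite{M}. He combines the local functional equation with a theorem of Ok \cite{Ok} on mirabolic-invariant functionals, and proposition~\ref{prop:Borel} is our substitute for Ok's theorem. Loeffler \cite[\S9]{L} relates exceptional poles for $\GSp(4)\times\Gl(2)$ to a multiplicity one statement in a similar way. The symmetry between $s=3/2$ and $s=-1/2$, which underlies the second Fourier transform, is pointed out in the introduction of \cite{W}. The two orbit computations of section~\ref{s:orbits} are those of \cite{RW}, and we include short proofs.

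\section{Preliminaries}

Let $\nu=|\cdot|$ be the normalized absolute value of $k$, $\varpi$ a prime element and $q=|\varpi|^{-1}$. Write $K=k(\sqrt\alpha)$, with conjugation $a\mapsto\bar a$ and absolute value $|a|_K=|a\bar a|$. We realize $G$ as the similitude group of the $k$-vector space $V=K^2$ of columns with the form $\langle x,y\rangle=\frac12\mathrm{tr}_{K/k}\det(x,y)$. Then $H$ contains the center $Z_G$, and the similitude character $\lambda_G$ restricts to $\det$ on $H$. Put $e_1=(1,0)^t$. The Siegel parabolic $P$ is the stabilizer of the Lagrangian $L_0=Ke_1$, and the Klingen parabolic $Q$ is the stabilizer of $ke_1$. For $\lambda\in k^\times$, $a\in K^\times$, $b\in K$ and $c\in k$ the elements
\[
x_\lambda=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix},\quad
\widetilde t_a=\begin{pmatrix}a&0\\0&\bar a\end{pmatrix},\quad
\widetilde n_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
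s_c:\begin{pmatrix}x\\y\end{pmatrix}\mapsto\begin{pmatrix}x+c\bar y\\y\end{pmatrix}
\]
form subgroups $T$, $\wT$, $\wN$ and $S$ of $G$. The unipotent radical of $P$ is $N=\wN\times S$, and $B_H=P\cap H=T\wT\wN$ is the upper triangular subgroup of $H$. The group $S$ commutes with $\wT\wN$, and $x_\lambda s_cx_\lambda^{-1}=s_{\lambda c}$.

\subsection{Smooth representations}\label{s:reps}

All representations and characters are smooth. A representation of $G$ is \emph{distinguished} if it has a non-zero $H$-invariant functional. A representation with a distinguished quotient is distinguished, and a distinguished representation of finite length has a distinguished constituent. We write $\sigma\otimes\Pi$ for the twist by $\sigma\circ\lambda_G$, and $\ind$ for unnormalized compact induction. The symbols $\times$ and $\rtimes$ denote normalized parabolic induction as in \cite{RS07}. The trivial and the Steinberg representation of $\Gl(2,k)$ are $\one$ and $\St$.

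For $p\in P$ let $A(p)\in\Gl(L_0)\cong\Gl(2,k)$ be its restriction to $L_0$, and let $d(p)=\det A(p)/\lambda_G(p)$. For a representation $\pi$ of $\PGl(2,k)$ of finite length and a character $\chi$ of $k^\times$ put
\[
I(\pi,\chi)=\chi\pi\rtimes\chi^{-1}=\ind_P^G\bigl((\chi\nu^{3/2}\circ d)\cdot(\pi\circ A)\bigr)\ .
\]
Every Siegel induced representation $\pi'\rtimes\sigma$ with trivial central character is of this form. The contragredient of $I(\pi,\chi)$ is $I(\pi^\vee,\chi^{-1})$. We use two known results.

\medskip\noindent\textbf{Self-duality.} Irreducible representations of $G/Z_G\cong\mathrm{SO}(5,k)$ are isomorphic to their contragredients. This is \cite[ch.~4, II.1]{MVW} for $\mathrm O(5)=\mathrm{SO}(5)\times\{\pm1\}$. Hence
\begin{equation}\label{eq:dual}
\text{an irreducible submodule of $I(\pi,\chi)$ is a quotient of $I(\pi^\vee,\chi^{-1})$\ .}
\end{equation}

\noindent\textbf{Composition series} (\cite{SaT}, tabulated in \cite[\S2.2]{RS07}). Let $\eta$ be any character and $\xi\neq1$ a quadratic character. The constituents of $I(\eta\times\eta^{-1},\nu^{1/2})$ are those of $I(\St,\eta)$ and $I(\one,\eta)$. The length of $I(\St,\eta)$ is at most two. The representation $I(\one,\eta)$ is irreducible, of type \ty{IIb}, unless $\eta=\nu^{\pm3/2}$ or $\eta^2=\nu^{\pm1}$. There are exact sequences with irreducible outer terms
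\begin{equation}\label{eq:series}
\begin{aligned}
&0\to\ty{IVb}\to I(\one,\nu^{3/2})\to\one_G\to0\ , &\quad&0\to\ty{Vb}\to I(\one,\xi\nu^{1/2})\to\ty{Vd}\to0\ ,\\
&0\to\ty{VIb}\to I(\one,\nu^{1/2})\to\ty{VId}\to0\ , &&0\to\ty{XIa}\to I(\pi,\nu^{1/2})\to\ty{XIb}\to0\ ,
\end{aligned}
\end{equation}
the last one for irreducible cuspidal $\pi$. Here each type symbol stands for the representation of that type with $\sigma=1$. Moreover $\xi\otimes\ty{Vd}\cong\ty{Vd}$, and there are surjections
\begin{equation}\label{eq:quot}
\begin{aligned}
\nu^2\rtimes\nu^{-1}\St&\twoheadrightarrow\ty{IVb}\ , &\qquad I(\xi\St,\nu^{1/2})&\twoheadrightarrow\ty{Vb}\ ,\\
1\rtimes\one&\twoheadrightarrow\ty{VId}\ , & I(\xi\one,\nu^{1/2})&\twoheadrightarrow\ty{Vd}\ .
\end{aligned}
\end{equation}

\subsection{Bessel functionals and zeta integrals}

Let $\psi$ be a non-trivial character of $k\cong S$, extended to $N$ trivially on $\wN$, and let $\Lambda$ be a character of $K^\times\cong\wT$. An irreducible $\Pi$ has the \emph{anisotropic Bessel model} $(\Lambda,\psi)$ if there is a non-zero $\beta\in\Hom_{\wT N}(\Pi,\Lambda\boxtimes\psi)$. The uniqueness of $\beta$ is presupposed in the construction of the $L$-factor. We use it in the form
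\begin{equation}\label{eq:unique}
\dim\Hom_{\wT N}(\Pi,1\boxtimes\psi)\leq1\qquad\text{for irreducible }\Pi\ .
\end{equation}
It is due to Novodvorsky and Piatetski-Shapiro \cite{NPS,N}. See also \cite[\S3]{PS} and, for non-cuspidal $\Pi$, \cite[thm.~6.3.2]{RS16}.

The group $\Gl(2,K)$, and in particular its center $K^\times$, acts on functions of a row vector $y\in K^2$ by $(g\Phi)(y)=\Phi(yg)$. For $v\in\Pi$ and $\Phi\in C_c^\infty(K^2)$ put
\[
Z(s,v,\Phi)=\int_{\wN\backslash H}\beta(hv)\,\Phi((0,1)h)\,(\mu\nu^{s+1/2})(\det h)\dd h\ .
\]
These integrals converge for large $\mathrm{Re}(s)$ and are rational functions of $q^{-s}$. They span a fractional ideal of $\C[q^s,q^{-s}]$ containing $1$, and so do those with $\Phi(0)=0$; see \cite[\S\S3--4]{PS} and \cite[\S5]{ScT}. By definition $L^{\PS}$ and $L^{\PS}_{\reg}$ are the Euler factors generating these two ideals, and $L^{\PS}_{\ex}$ is their quotient. Right translation by $h\in H$ and left translation by $\widetilde t_a$ give
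\begin{align}
Z(s,hv,h\Phi)&=(\mu\nu^{s+1/2})(\det h)^{-1}\,Z(s,v,\Phi)\ ,\label{eq:ZH}\\
Z(s,v,\bar a\Phi)&=\Lambda(a)^{-1}(\mu\nu^{s+1/2})(a\bar a)^{-1}\,Z(s,v,\Phi)\ .\label{eq:ZK}
\end{align}
For \eqref{eq:ZK} note that $(0,1)\widetilde t_a=\bar a\cdot(0,1)$ and that conjugation by $\widetilde t_a$ preserves the measure of $\wN$.

\subsection{Orbits on the flag varieties}\label{s:orbits}

For a closed subgroup $Y\subseteq H$, Frobenius reciprocity \cite[2.29]{BZ} reads
\begin{equation}\label{eq:Frob}
\Hom_H(\ind_Y^H\sigma,\C)\cong\Hom_Y(\sigma,\delta_Y)\ .
\end{equation}
For $Y=B_H$ and $Y=Z_GT\wN$, the modulus character $\delta_Y$ takes the value $|\lambda|^2$ at $x_\lambda$ and is trivial on $Y\cap\wT\wN$. We embed $K^\times$ into $\Gl(L_0)$ by multiplication.

\begin{lem}\label{lem:Siegel}
If $\pi$ is toric, then $I(\pi,\nu^{1/2})$ is distinguished. If $\pi\neq\one$ is irreducible and $I(\pi,\chi)$ is distinguished, then $\chi=\nu^{1/2}$ and $\pi$ is toric.
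\end{lem}

\begin{proof}
A plane with $k$-basis $x,y$ is Lagrangian if and only if $\det(x,y)\in k\sqrt\alpha$. The Lagrangians with $\det(x,y)=0$ are the $K$-lines. They form a closed $H$-orbit, and $L_0$ has stabilizer $B_H$. In the other case the matrix $(x,y/\sqrt\alpha)$ lies in $H$ and carries $L_1=ke_1+k(0,\sqrt\alpha)^t$ to the given plane. So there is just one further orbit. The stabilizer $H_1$ of $L_1$ consists of the $K$-linear extensions of the elements of $\Gl(L_1)$. Thus $H_1\cong\Gl(2,k)$ is unimodular, and $\det(h|_{L_1})=\lambda_G(h)$ for $h\in H_1$.

Restriction to the closed orbit therefore gives an exact sequence of $H$-modules
\[
0\to\ind_{H_1}^H(\pi)\to I(\pi,\chi)\to\ind_{B_H}^H(\sigma)\to0\ ,\qquad
\sigma(x_\lambda\widetilde t_a\widetilde n_b)=(\chi\nu^{3/2})(\lambda)\,\pi(a)\ .
\]
By \eqref{eq:Frob} the quotient has a non-zero invariant functional exactly if $\chi\nu^{3/2}=\nu^2$ and $\pi$ is toric. For irreducible $\pi\neq\one$ the submodule has none.
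\end{proof}

\begin{lem}\label{lem:Klingen}
The representations \ty{IVb} and \ty{VId} are not distinguished. Neither is a Klingen induced representation $\chi\rtimes\pi$ with cuspidal $\pi$.
\end{lem}

\begin{proof}
Since $H$ is transitive on $V\setminus\{0\}$, we have $G=QH$. So $\chi\rtimes\pi$, for any $\pi$, restricts to a representation induced from $Q\cap H=Z_GT\wN$. The vectors $(\sqrt\alpha,0)^t$ and $(0,1/\sqrt\alpha)^t$ give a basis of $e_1^\perp/ke_1$. In this basis $x_\lambda$ acts by $\diag(\lambda,1)$, and $\wN$ maps onto the upper unipotent subgroup $U$ of $\Gl(2,k)$. Further, $x_\lambda e_1=\lambda e_1$ and $\delta_Q^{1/2}(x_\lambda)=|\lambda|$.

If $\chi\rtimes\pi$ is distinguished, then by \eqref{eq:Frob} the unnormalized Jacquet module $\pi_U$ has a non-zero quotient on which $\diag(\lambda,1)$ acts by $|\lambda|\chi(\lambda)^{-1}$. This excludes cuspidal $\pi$. For $\pi=\nu^{-1}\St$ and $\pi=\one$ the action of $\diag(\lambda,1)$ on $\pi_U$ is trivial, which forces $\chi=\nu$. Now apply \eqref{eq:quot}, where $\chi=\nu^2$ and $\chi=1$ respectively.
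\end{proof}

\section{From $H$-functionals to exceptional poles}

We begin with an explicit form of an argument of Gel'fand and Kazhdan, compare \cite[5.12]{BZ} and \cite[lemma~4.2]{RW}.

\begin{lem}\label{lem:Fourier1}
For every representation $\Pi$ of $G$, the formula
\[
\ell_\psi(v)=\lim_{n\to\infty}\int_{|c|\leq q^n}\ell(s_cv)\,\psi(-c)\dd c
\]
defines a linear map $\Hom_{B_H}(\Pi,\C)\to\Hom_{\wT N}(\Pi,1\boxtimes\psi)$. If $\ell_\psi=0$, then $\ell$ is $N$-invariant.
\end{lem}

\begin{proof}
The locally constant function $F_v(c)=\ell(s_cv)$ satisfies $F_{x_\lambda v}(c)=F_v(c/\lambda)$. As $v$ is smooth, $F_v$ is invariant under multiplication by a group $1+\varpi^m\mathcal O_k$ with $m\geq1$. For large $|\lambda c|$, the integral of $\psi(-\lambda\,\cdot)$ over $c(1+\varpi^m\mathcal O_k)$ vanishes. So the integrals $\int_{|c|\leq q^n}F_v(c)\psi(-\lambda c)\dd c$ become stationary in $n$, locally uniformly in $\lambda\in k^\times$. In particular $\ell_\psi$ is defined. It is equivariant because $S$ commutes with $\wT\wN$.

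The same computation shows that the Fourier transform of the distribution $F_v$ is given on $k^\times$ by the function $\lambda\mapsto|\lambda|^{-1}\ell_\psi(x_\lambda v)$. If $\ell_\psi=0$, this transform is supported at $0$, so every $F_v$ is constant. Then $\ell$ is invariant under $\wN S=N$.
\end{proof}

\begin{prop}\label{prop:Borel}
Let $\Pi$ be infinite-dimensional, irreducible and distinguished. Then $\Pi$ has the Bessel model $(1,\psi)$, and $\Hom_{B_H}(\Pi,\C)=\Hom_H(\Pi,\C)$ is one-dimensional.
\end{prop}

\begin{proof}
Since $Z_G\subseteq H$, the central character is trivial. Suppose $\Pi$ had a non-zero $TN$-invariant functional. Then the coinvariant space $\Pi_{TN}$ is a non-zero representation of $P/Z_GTN\cong\PGl(2,k)$ of finite length. An irreducible quotient $\pi$ of it gives an embedding $\Pi\hookrightarrow\ind_P^G(\pi\circ A)=I(\pi,\nu^{-3/2})$. By \eqref{eq:dual}, $\Pi$ is a quotient of $I(\pi^\vee,\nu^{3/2})$, and lemma~\ref{lem:Siegel} forces $\pi=\one$. By \eqref{eq:series}, $\Pi$ is then \ty{IVb}, contradicting lemma~\ref{lem:Klingen}.

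The map of lemma~\ref{lem:Fourier1} is therefore injective. With \eqref{eq:unique} we obtain
\[
1\leq\dim\Hom_H(\Pi,\C)\leq\dim\Hom_{B_H}(\Pi,\C)\leq\dim\Hom_{\wT N}(\Pi,1\boxtimes\psi)\leq1\ .\qedhere
\]
\end{proof}

Choose a non-trivial character $\psi_K$ of $K$ and put $\widehat\Phi(y)=\int_{K^2}\Phi(x)\psi_K(x_1y_2-x_2y_1)\dd x$ with the self-dual measure. Substitution shows
\begin{equation}\label{eq:FT}
\widehat{g\Phi}(y)=|\det g|_K^{-1}\,\widehat\Phi(yg/\det g)\ ,\qquad g\in\Gl(2,K)\ .
\end{equation}
A locally constant function $f$ on $\mathbb P^1(K)=(K^2\setminus\{0\})/K^\times$ is bounded, so it defines a distribution
\[
D_f(\Phi)=\int_{K^2}f(y)\,\widehat\Phi(y)\dd y\ .
\]
By Fourier inversion $D_f$ determines $f$, and $D_1(\Phi)=\Phi(0)$. From \eqref{eq:FT} we get $D_{gf}(g\Phi)=D_f(\Phi)$ for all $g\in\Gl(2,K)$.

\begin{lem}\label{lem:Fourier2}
Every distribution $D$ on $K^2$ that is invariant under $K^\times$ and under an open compact subgroup $C$ of $\Sl(2,K)$ is of the form $D_f$.
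\end{lem}

\begin{proof}
Define a distribution $E$ by $E(\widehat\Phi)=D(\Phi)$. By \eqref{eq:FT} it is $C$-invariant and transforms under $K^\times$ like $\mathrm dy$. The $C$-orbits in $K^2\setminus\{0\}$ are open and compact, and on each of them $E$ is a multiple of $\mathrm dy$. So $E=f\dd y$ away from $0$, with a locally constant $K^\times$-invariant function $f$. The difference $E-f\dd y$ is a multiple of the Dirac distribution at $0$. It transforms under $K^\times$ like $\mathrm dy$, hence vanishes.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Pi$ be an infinite-dimensional irreducible admissible representation of $G$ and $\mu$ a character of $k^\times$.
\begin{enumerate}
\item For $\rho\in X(\Pi)$ the space $\Hom_H(\Pi,\rho\circ\det)$ is one-dimensional, and $\Pi$ has the anisotropic Bessel model $(\rho\circ N_{K/k},\psi)$.
\item Formula \eqref{eq:main} holds for every anisotropic Bessel model $(\Lambda,\psi)$ of $\Pi$.
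\end{enumerate}
In particular, suppose $\Hom_H(\mu\otimes\Pi,\rho_0\circ\det)\neq0$ for an unramified character $\rho_0$. Then $\Lambda=(\mu^{-1}\rho_0)\circ N_{K/k}$ gives a Bessel model of $\Pi$, and $L^{\PS}_{\ex}(s,\Pi,\Lambda,\mu)$ equals $L(s,\nu^{1/2}\rho_0)$ or $L(s,\nu^{1/2}\rho_0)L(s,\nu^{1/2}\chi_{K/k}\rho_0)$.
\end{thm}

\begin{proof}
The first assertion is proposition~\ref{prop:Borel} for $\rho^{-1}\otimes\Pi$. For the second, fix $s_0\in\C$ and put $\rho=\mu^{-1}\nu^{-s_0-1/2}$. Both sides of \eqref{eq:main} are Euler factors. The right side has only simple poles, and $s_0$ is one of them exactly if
\begin{equation}\label{eq:cond}
\rho\circ N_{K/k}=\Lambda\qquad\text{and}\qquad\rho\in X(\Pi)\ .
\end{equation}
We show the same for the left side. The bilinear form
\[
b(v,\Phi)=\bigl(Z(s,v,\Phi)/L^{\PS}(s,\Pi,\Lambda,\mu)\bigr)\big|_{s=s_0}
\]
is non-zero by the definition of $L^{\PS}$. The quotients $Z/L^{\PS}$ with $\Phi(0)=0$ span the ideal generated by $1/L^{\PS}_{\ex}$. So $s_0$ is a pole of $L^{\PS}_{\ex}$ if and only if $b$ vanishes whenever $\Phi(0)=0$, that is, if and only if $b(v,\Phi)=\ell(v)\Phi(0)$ for some functional $\ell$.

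For any $\Phi$ and $a\in K^\times$ the function $\Phi-\bar a\Phi$ vanishes at $0$. Hence \eqref{eq:ZK} shows that
\[
\bigl(1-\Lambda(a)^{-1}(\mu\nu^{s+1/2})(a\bar a)^{-1}\bigr)\,L^{\PS}_{\ex}(s,\Pi,\Lambda,\mu)
\]
is entire. Taking a prime element $a$, we see that the poles of $L^{\PS}_{\ex}$ are simple. If $s_0$ is a pole, then varying $a$ gives $\rho\circ N_{K/k}=\Lambda$, and by \eqref{eq:ZH} the functional $\ell$ is a non-zero element of $\Hom_H(\Pi,\rho\circ\det)$. Thus \eqref{eq:cond} holds.

Conversely, assume \eqref{eq:cond}. Let $G$ act on the space of $\Pi$ through the distinguished representation $\rho^{-1}\otimes\Pi$. Then \eqref{eq:ZH} and \eqref{eq:ZK} become
\[
b(hv,h\Phi)=b(v,\Phi)=b(v,a\Phi)\ ,\qquad h\in H\ ,\quad a\in K^\times\ .
\]
Each $v$ is fixed by an open compact subgroup of $\Sl(2,K)$, so lemma~\ref{lem:Fourier2} gives $b(v,\cdot)=D_{f_v}$. By uniqueness, $f_v$ is linear in $v$ and $f_{hv}=hf_v$. Since $B_H$ fixes the point $(0:1)$ of $\mathbb P^1(K)$, the functional $\ell(v)=f_v(0:1)$ is $B_H$-invariant. By proposition~\ref{prop:Borel} it is $H$-invariant. As $H$ is transitive on $\mathbb P^1(K)$, the function $f_v$ is constant with value $\ell(v)$. Therefore $b(v,\Phi)=\ell(v)\Phi(0)$, and $s_0$ is a pole of $L^{\PS}_{\ex}$.

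The last statement follows because $\mu^{-1}\rho_0$ lies in $X(\Pi)$, and the only other character with the same composition with $N_{K/k}$ is $\chi_{K/k}\mu^{-1}\rho_0$.
\end{proof}

\section{The non-cuspidal representations with $H$-functionals}

It remains to compute $X(\Pi)$. We first find the distinguished representations and then account for twists.

\begin{lem}\label{lem:toric}
Every principal series $\eta\times\eta^{-1}$ is toric. The representations $\St$ and $\chi_{K/k}\St$ are not toric, nor is $\xi\one$ for a quadratic character $\xi\neq1,\chi_{K/k}$.
\end{lem}

\begin{proof}
The compact group $K^\times/k^\times$ acts simply transitively on $\mathbb P^1(k)$. So $\eta\times\eta^{-1}$ restricts to its regular representation, which contains the trivial character exactly once. For $\xi^2=1$, exactly one of the two constituents $\xi\St$ and $\xi\one$ of $\xi\nu^{1/2}\times\xi\nu^{-1/2}$ is therefore toric. It is $\xi\one$ if and only if $\xi\circ N_{K/k}=1$.
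\end{proof}

\begin{prop}\label{prop:list}
The distinguished non-cuspidal irreducible representations of infinite dimension are the irreducible $I(\one,\eta)$, \ty{VIb}, \ty{Vb} for $\xi\neq\chi_{K/k}$, \ty{Vd} for $\xi=\chi_{K/k}$, and \ty{XIb} for toric $\pi$.
\end{prop}

\begin{proof}
Let $\Pi$ be non-cuspidal, irreducible and distinguished. By self-duality it is a quotient either of a Klingen induced representation with cuspidal data or of some $I(\pi,\chi)$ with irreducible $\pi$. Lemma~\ref{lem:Klingen} rules out the former. Lemma~\ref{lem:Siegel} gives $\pi=\one$ or $\chi=\nu^{1/2}$. So $\Pi$ is a constituent of $I(\pi,\nu^{1/2})$ with cuspidal $\pi$, or of $I(\St,\eta)$ or $I(\one,\eta)$ for some $\eta$. We go through these three families.

For cuspidal $\pi$, the submodule \ty{XIa} of $I(\pi,\nu^{1/2})$ is a quotient of $I(\pi^\vee,\nu^{-1/2})$ by \eqref{eq:dual}. By lemma~\ref{lem:Siegel} it is not distinguished. Hence \ty{XIb} is distinguished if and only if $I(\pi,\nu^{1/2})$ is, that is, if and only if $\pi$ is toric.

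Since $I(\St,\eta)$ has length at most two, each of its constituents is a quotient of $I(\St,\eta)$ or of $I(\St,\eta^{-1})$ by \eqref{eq:dual}. None of them is distinguished, by lemmas~\ref{lem:Siegel} and~\ref{lem:toric}.

The same two lemmas show that $I(\eta\times\eta^{-1},\nu^{1/2})$ is distinguished for every $\eta$. Its constituents from $I(\St,\eta)$ have just been excluded. So \emph{every $I(\one,\eta)$ has a distinguished constituent}, which settles the irreducible case. By self-duality $I(\one,\eta)$ and $I(\one,\eta^{-1})$ have the same constituents, so only the cases in \eqref{eq:series} remain. In each of them we exclude one constituent, and the other one is then distinguished. For $\eta=\nu^{3/2}$ and $\eta=\nu^{1/2}$, lemma~\ref{lem:Klingen} excludes \ty{IVb} and \ty{VId}, leaving $\one_G$ and \ty{VIb}. For $\eta=\xi\nu^{1/2}$, the surjections \eqref{eq:quot} and lemmas~\ref{lem:Siegel} and~\ref{lem:toric} exclude \ty{Vb} if $\xi=\chi_{K/k}$, and \ty{Vd} if $\xi\neq\chi_{K/k}$.
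\end{proof}

\begin{thm}\label{thm:class}
Let $\Pi$ be non-cuspidal, irreducible and of infinite dimension. Then $\Hom_H(\Pi,\rho\circ\det)$ is one-dimensional for the pairs $(\Pi,\rho)$ of table~\ref{tab:main}, subject to the stated conditions, and is zero for all other pairs.
\end{thm}

\begin{proof}
The dimension is at most one by theorem~\ref{thm:main}. We have $X(\sigma\otimes\Pi)=\sigma X(\Pi)$, and the representations in the table are exactly the twists of those in proposition~\ref{prop:list}. For a representation $\Pi$ from that proposition, it thus remains to show that $X(\Pi)=\{1\}$, except that $X(\ty{Vd})=\{1,\xi\}$.

Let $1\neq\epsilon\in X(\Pi)$. The action of $Z_G$ gives $\epsilon^2=1$. By \eqref{eq:dual}, \eqref{eq:series} and \eqref{eq:quot}, $\Pi$ is a quotient of $I(\pi,\chi)$, where $(\pi,\chi)$ is, in the order of the proposition,
\[
(\one,\eta)\text{ with }\eta^2\neq\nu\ ,\quad(\one,\nu^{-1/2})\ ,\quad(\xi\St,\nu^{1/2})\ ,\quad(\xi\one,\nu^{1/2})\ ,\quad(\text{cuspidal},\nu^{1/2})\ .
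\]
So $\epsilon\otimes I(\pi,\chi)=I(\epsilon\pi,\epsilon\chi)$ is distinguished. In all five cases $\epsilon\chi\neq\nu^{1/2}$, and lemma~\ref{lem:Siegel} gives $\epsilon\pi=\one$. This happens only for \ty{Vd} with $\epsilon=\xi$. Conversely $\xi\in X(\ty{Vd})$, because $\xi\otimes\ty{Vd}\cong\ty{Vd}$.
\end{proof}

\begin{cor}\label{cor:final}
Let $\Pi$ be non-cuspidal, irreducible and of infinite dimension, with an anisotropic Bessel model $(\Lambda,\psi)$. If $\Lambda=\rho\circ N_{K/k}$ for a pair $(\Pi,\rho)$ of table~\ref{tab:main}, then $L^{\PS}_{\ex}(s,\Pi,\Lambda,\mu)$ is the factor listed there. Otherwise it is $1$.
\end{cor}

\begin{proof}
Insert theorem~\ref{thm:class} into \eqref{eq:main}. For type \ty{Vd} both characters contribute, since $\xi\circ N_{K/k}=1$.
\end{proof}

\section{Conclusion}

\textbf{Non-cuspidal representations.} The characters $\Lambda$ that give a Bessel model of a given $\Pi$ are listed in \cite[thm.~6.2.2]{RS16}. For the representations of table~\ref{tab:main}, the only anisotropic one is $\rho\circ N_{K/k}$. Reading corollary~\ref{cor:final} against that list gives the full column of exceptional factors for non-cuspidal $\Pi$ in the tables of \cite{RW}. The regular factors, for which we refer to \cite{D14,ScT} and the review in \cite[\S5]{RW}, play no role in our proof.

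\medskip\noindent
\textbf{Cuspidal representations.} Theorem~\ref{thm:main} holds for cuspidal $\Pi$ with no restriction on the residue characteristic. It reduces their exceptional factors to the set $X(\Pi)$, which we have not computed in this case. For odd residue characteristic the factors are known from \cite{D15}.

\end{document}
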